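\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\mix}{mix}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ba}{\mathbf{a}}
\begin{document}

\title{Derivations and higher cocycles in algebras of operator-valued functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ber, de Pagter and Sukochev proved that derivations on admissible subalgebras of $L_0^{wo}(\nu;\LL(X))$ are spatial if the Banach space $X$ is separable and infinite dimensional. We extend this theorem to Hochschild cocycles of every degree, to arbitrary Banach spaces and to a larger class of subalgebras. A cocycle is shown to be a coboundary as soon as it is continuous in measure in its last variable. If $X$ is infinite dimensional, then in degree one neither continuity nor linearity has to be assumed, whereas in degree two continuity cannot be omitted. As an application, the algebra of locally measurable operators affiliated with a von Neumann algebra with $\sigma$-finite centre and no type II summand has vanishing continuous cohomology in all positive degrees.
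\end{abstract}

\section{Introduction}

The algebra $L_0(\nu)$ of measurable functions on a non-atomic measure space carries non-zero derivations (\cite{BCS1}), and these produce outer derivations on matrix-valued functions. Ber, de Pagter and Sukochev (\cite{BPS}, Theorem 5.17 and Corollary 5.18) showed that this phenomenon disappears in infinite dimensions. Let $X$ be a separable infinite dimensional Banach space and let $L_0^{wo}(\nu;\LL(X))$ be the algebra of weak operator measurable functions with values in $\LL(X)$. They proved that every derivation on a so-called admissible subalgebra has the form $f\mapsto wf-fw$ with $w\in L_0^{wo}(\nu;\LL(X))$. Derivations are the Hochschild cocycles of degree one. The purpose of this paper is to prove the corresponding theorem in all degrees, and to weaken its hypotheses in degree one.

Let now $X$ be any non-zero Banach space, and let $\B(E)$ be the algebra of continuous $L_0(\nu)$-linear operators on $E=L_0(\nu;X)$. For separable $X$ this algebra is $L_0^{wo}(\nu;\LL(X))$. We consider subalgebras $\A$ of $\B(E)$ which locally contain enough operators of rank one (Definition \ref{Dls}). All admissible subalgebras are of this kind. The main result (Theorem \ref{Tmain}) gives the following information on cocycles of $\A$ with values in $\B(E)$.
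\begin{enumerate}
\item[(i).] In every degree $n\geq1$, a cocycle which is continuous in measure in its last variable is a coboundary. A jointly continuous cocycle has a jointly continuous primitive.
\item[(ii).] If $\dim X=\infty$, then every additive derivation is spatial.
\item[(iii).] If $\dim X=\infty$, then there are discontinuous cocycles of degree two which are not coboundaries.
\end{enumerate}
The theorem is proved for arbitrary Banach modules $E$ over $L_0(\nu)$, so the fibre $X$ may also vary from point to point.

For a measure space consisting of one point, (i) is essentially the theorem of Kaliman and Selivanov (\cite{KS}), and (ii) is \v{S}emrl's extension (\cite{Sem}) of a theorem of Chernoff (\cite{Ch}). For general measures, Albeverio, Ayupov and Kudaybergenov showed that $L_0(\nu)$-\emph{linear} derivations on standard algebras of module operators are spatial (see \cite{AAK}, Theorem 2.1). We know of no earlier result in higher degrees for non-atomic $\nu$. The obstacle is that continuous cocycles need not be $L_0(\nu)$-multilinear, and the usual remedy of averaging over the centre is unavailable, since convergence in measure is not locally convex. It is replaced here by a paving property: every continuous multilinear map becomes $L_0(\nu)$-multilinear after compression to the members of a suitable partition (Proposition \ref{Ppave}).

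As in \cite{BPS}, the methods apply to the algebra $LS(\M)$ of locally measurable operators affiliated with a von Neumann algebra $\M$. Its derivations are by now understood: see \cite{AK} for types I$_\infty$ and III, \cite{BCS2} for properly infinite algebras and \cite{BKS} for type II$_1$. If $\M$ has $\sigma$-finite centre and no type II summand, we show that the continuous cohomology of $LS(\M)$ vanishes in every positive degree (Corollary \ref{CLS}). The higher cohomology of $LS(\M)$ in type II is not determined here. For $\M$ of type I we also treat derivations from an \emph{arbitrary} $C^*$-subalgebra into $LS(\M)$ (Theorem \ref{Tcstar}). This is a counterpart, for $p=0$ and type I, of the recent theorem on derivations into non-commutative $L_p$-spaces, $0<p<1$, in \cite{GHXZ}. The 2026 preprints \cite{O1} and \cite{O2} are used only in Corollary \ref{CLS} (ii) and Theorem \ref{Tcstar} (ii), respectively.

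Section \ref{Snot} fixes notation and Section \ref{Sop} establishes the paving property. Section \ref{Sder} collects algebraic facts about derivations and cocycles. The main theorem is obtained in Section \ref{Sls}, and Section \ref{Sapp} is devoted to measurable operators.

\section{Notation and terminology}\label{Snot}

Let $(S,\Sigma,\nu)$ be a non-zero $\sigma$-finite measure space and let $L_0=L_0(\nu)$, with complex scalars. Passing to an equivalent measure changes neither $L_0$ nor the topology of convergence in measure on sets of finite measure, so we assume that $\nu(S)=1$. Subsets of $S$ are measurable, relations hold modulo null sets, and suprema are essential suprema. Every such supremum is the supremum of a countable subfamily. A \emph{partition} is a finite or countable measurable partition of $S$.

A \emph{Banach $L_0$-module} (or Banach--Kantorovich space, see \cite{Ku}) is an $L_0$-module $E$ with a map $\|\cdot\|:E\to L_0^+$, vanishing only at $0$, such that
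\[
\|x+y\|\leq\|x\|+\|y\|,\qquad \|\lambda x\|=|\lambda|\,\|x\|,\qquad x,y\in E,\ \lambda\in L_0,
\]
and which is complete for the metric $|x-y|_0$, where
\[
|x|_0=\int_S\min(1,\|x\|)\,d\nu .
\]
Unless stated otherwise, continuity refers to the resulting vector topology $\mathcal T_0$, and for multilinear maps it means joint continuity. We put $\supp x=\{\|x\|>0\}$. If $\{A_k\}$ is a partition and $x_k\in E$, then $\sum_k\chi_{A_k}x_k$ converges, and its sum is called a \emph{mixing} of the $x_k$. A map into $E$ is continuous if and only if its product with each $\chi_{A_k}$ is continuous.

The next lemma is a version of \cite{BPS}, Proposition 3.8.

\begin{lemma}\label{Lbdd}
Let $E,F$ be Banach $L_0$-modules. An $L_0$-multilinear map $T:E^n\to F$ is continuous if and only if there is $c\in L_0^+$ such that $\|T(x_1,\dots,x_n)\|\leq c\|x_1\|\cdots\|x_n\|$ for all $x_i\in E$. If $\|T\|$ denotes the least such $c$, then $\|T\|\leq2\|T(x_1,\dots,x_n)\|$ for suitable $x_i$ with $\|x_i\|\leq1$.
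\end{lemma}

\begin{proof}
The condition is clearly sufficient. By mixing, the set of all functions $\|T(x_1,\dots,x_n)\|$ with $\|x_i\|\leq1$ is upwards directed, so it contains a sequence increasing to its supremum $c$. If $T$ is continuous, this set is bounded in measure and so $c$ is finite. The estimate follows by normalizing the arguments. For the last assertion, choose on each member of a suitable partition a term of the sequence which is at least $c/2$, and mix.
\end{proof}

The continuous $L_0$-linear operators on $E$ form an algebra $\B(E)$, and the continuous $L_0$-linear maps $E\to L_0$ form a module $E^*$. Both are Banach $L_0$-modules. For $x\in E$ and $f\in E^*$, define $x\otimes f\in\B(E)$ by $(x\otimes f)y=\langle y,f\rangle x$. The larger algebra of all continuous \emph{complex} linear operators on $E$ is denoted by $\mathcal C(E)$.

It is always assumed that $E$ has an element with support $S$. We call $E$ \emph{nowhere finitely generated} if $\chi_AE$ is not a finitely generated module for any $A$ with $\nu(A)>0$.

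The basic example is the space $E=L_0(\nu;X)$ of Bochner measurable functions with values in a Banach space $X\neq\{0\}$. If $\dim X=\infty$, it is nowhere finitely generated. Indeed, $X$ has biorthogonal systems of every length, and if $\chi_AE$ had $n$ generators, then the unit matrix of order $n+1$ would have rank at most $n$ on $A$. If $X$ is separable, then $\B(E)=L_0^{wo}(\nu;\LL(X))$ by \cite{BPS}, Corollary 3.16, and $\|a\|$ is the pointwise operator norm of $a$.

\section{Operators on spaces of vector-valued functions}\label{Sop}

Let $E,F$ be Banach $L_0$-modules, let $Y=Y_1\times\dots\times Y_m$ be a product of topological vector spaces ($m\geq0$), and let
\[
\Theta:Y_1\times\dots\times Y_m\times E\to F
\]
be continuous and complex multilinear. For $A\subseteq S$ define
\[
\Phi(A)=A\cup\sup\{\supp\Theta(y,x):y\in Y,\ x\in E,\ \supp x\subseteq A\}.
\]
Then $\Phi(\emptyset)=\emptyset$ and $\Phi(A\cup B)=\Phi(A)\cup\Phi(B)$. The arguments of this section are inspired by Kwapie\'n's description of the continuous operators on $L_0$ (\cite{Kw}), which is also the source of the idea of counting overlapping supports. That description is not used.

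\begin{lemma}\label{Lsmall}
For every $\varepsilon>0$ there is $\eta>0$ such that $\nu(A)<\eta$ implies $\nu(\Phi(A))\leq\varepsilon$.
\end{lemma}

\begin{proof}
Choose $0<\eta\leq\varepsilon/2$ and neighbourhoods $W_i$ of $0$ in $Y_i$ such that $|\Theta(y,x)|_0<\varepsilon/2$ whenever $y\in\prod W_i$ and $|x|_0<\eta$. Let $\nu(A)<\eta$ and $\supp x\subseteq A$. Then $|tx|_0<\eta$ for all $t>0$. Since the $W_i$ are absorbing, $|t\Theta(y,x)|_0<\varepsilon/2$ for all $t>0$ and all $y\in Y$. Letting $t\to\infty$ gives
\begin{equation}\label{esupp}
\nu(\supp\Theta(y,x))\leq\varepsilon/2 .
\end{equation}

It suffices to prove the same bound for a finite union $B=\bigcup_{j=1}^r\supp\Theta(y^j,x^j)$ with $\supp x^j\subseteq A$. Lagrange interpolation gives polynomials $y(t)$ and $x(t)$ with $y(j)=y^j$, $x(j)=x^j$ and $\supp x(t)\subseteq A$. Then $u(t)=\Theta(y(t),x(t))$ is a polynomial with coefficients in $F$, of degree at most $N$, say. If $\chi_Cu(t)=0$ for $N+1$ values of $t$, then $\chi_Cu$ vanishes identically and $C\cap B$ is null. Hence
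\[
\sum_{t\in J}\nu(B\setminus\supp u(t))\leq N
\]
for every finite set $J\subseteq\mathbb R$. It follows that $\inf_t\nu(B\setminus\supp u(t))=0$. Applying (\ref{esupp}) to $u(t)$ yields $\nu(B)\leq\varepsilon/2$.
\end{proof}

For a finite partition $\pi$, put $N_\pi=\sum_{A\in\pi}\chi_{\Phi(A)}$. If $\pi'$ is obtained by splitting $A\in\pi$ into $B$ and $A\setminus B$, then
\begin{equation}\label{esplit}
N_{\pi'}-N_\pi=\chi_{\Phi(B)\cap\Phi(A\setminus B)} .
\end{equation}
In particular, $N_\pi$ increases under refinement.

\begin{lemma}\label{Lcount}
The function $N=\sup_\pi N_\pi$ is finite almost everywhere.
\end{lemma}

\begin{proof}
Let $0<\varepsilon<1$, take $\eta<1$ as in Lemma \ref{Lsmall} and put $\rho=\varepsilon\eta$. Given $\pi$, select its members independently with probability $\rho$, and let $R$ be the union of the selected sets. Since $\mathbb E\,\nu(R)=\rho$, the probability that $\nu(R)\geq\eta$ is at most $\varepsilon$. Hence $\mathbb E\,\nu(\Phi(R))\leq2\varepsilon$. As $\Phi$ preserves finite unions, this reads
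\[
\int_S\bigl(1-(1-\rho)^{N_\pi}\bigr)\,d\nu\leq2\varepsilon .
\]
If $(1-\rho)^k\leq1/2$, then $\nu\{N_\pi\geq k\}\leq4\varepsilon$, with $k$ independent of $\pi$. The family $\{N_\pi\}$ is upwards directed, so $\nu\{N=\infty\}\leq4\varepsilon$.
\end{proof}

\begin{proposition}\label{Ppave}
There exists a partition $\{C_k\}$ such that the map $x\mapsto\chi_{C_k}\Theta(y,\chi_{C_k}x)$ is $L_0$-linear for every $k$ and every $y\in Y$. Every finer partition has the same property.
\end{proposition}

\begin{proof}
There is a sequence of finite partitions with $N_{\pi_j}\uparrow N$. These functions are integer valued and $N$ is finite, so the sets $\{N_{\pi_j}=N\}$ cover $S$. Thus there is a partition each of whose members $C$ satisfies $C\subseteq A\cap\{N_\pi=N\}$ for some finite partition $\pi$ and some $A\in\pi$.

Fix such a $C$ and let $B\subseteq C$. The left-hand side of (\ref{esplit}) vanishes on $C$, while $C\setminus B\subseteq\Phi(A\setminus B)$. Therefore $C\cap\Phi(B)\subseteq B$. This shows that the operator $Rx=\chi_C\Theta(y,\chi_Cx)$ satisfies $\supp Rx\subseteq\supp x$ for all $x$. Writing $x=\chi_Dx+\chi_{S\setminus D}x$, we obtain $R(\chi_Dx)=\chi_DRx$ for every $D\subseteq S$. Simple functions are dense in $L_0$ and $R$ is continuous, so $R$ is $L_0$-linear. The argument also applies to every subset of $C$.
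\end{proof}

\begin{corollary}\label{Cproj}
There is a linear projection $P$ of $\mathcal C(E)$ onto $\B(E)$ such that $P(aT)=aP(T)$ and $P(Ta)=P(T)a$ for $a\in\B(E)$ and $T\in\mathcal C(E)$. It is given by
\[
P(T)x=\sum_k\chi_{C_k}T(\chi_{C_k}x),
\]
where $\{C_k\}$ is any partition for which all $\chi_{C_k}T\chi_{C_k}$ are $L_0$-linear.
\end{corollary}

\begin{proof}
Such partitions exist by Proposition \ref{Ppave} with $m=0$, and the formula defines an element of $\B(E)$. If $\chi_CT\chi_C$ is $L_0$-linear and $C'\subseteq C$, then $\chi_{C'}T\chi_{C'}=\chi_{C'}T\chi_C$. Hence the sum is unchanged by refinement. It is therefore independent of the partition and linear in $T$. The remaining assertions hold because elements of $\B(E)$ commute with every $\chi_C$.
\end{proof}

\section{Derivations and cocycles}\label{Sder}

Let $\A$ be a complex algebra and let $V$ be an $\A$-bimodule. An \emph{$n$-cochain} is a complex multilinear map $\varphi:\A^n\to V$, or an element of $V$ if $n=0$. Its coboundary is
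\begin{align*}
\partial\varphi(a_1,\dots,a_{n+1})={}&a_1\varphi(a_2,\dots,a_{n+1})+\sum_{i=1}^n(-1)^i\varphi(a_1,\dots,a_ia_{i+1},\dots,a_{n+1})\\
&+(-1)^{n+1}\varphi(a_1,\dots,a_n)a_{n+1}.
\end{align*}
A \emph{cocycle} is a cochain with $\partial\varphi=0$. If $\varphi=\partial\psi$, then $\psi$ is a \emph{primitive} of $\varphi$. The quotient of the $n$-cocycles by the coboundaries is $H^n(\A,V)$. If only continuous cochains are admitted, it is denoted by $H^n_c(\A,V)$.

An \emph{additive derivation} is an additive map $\delta$ on a ring, with values in a bimodule, such that $\delta(ab)=\delta(a)b+a\delta(b)$. A \emph{derivation} is in addition complex linear. Our first lemma is a variant of \cite{BPS}, Lemma 4.6.

\begin{lemma}\label{Lwild}
Let $d:L_0\to L_0$ be a non-zero additive derivation. There is a set $B$ with $\nu(B)>0$ such that, for all $\alpha,\beta\in L_0^+$, some $\lambda\in L_0$ satisfies $\alpha|\lambda|\leq1$ and $|d(\lambda)|\geq\beta\chi_B$.
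\end{lemma}

\begin{proof}
The map $d$ vanishes on idempotents and on the constants in $\mathbb Q+i\mathbb Q$. Hence it commutes with multiplication by characteristic functions, and so it vanishes on every measurable function with values in $\mathbb Q+i\mathbb Q$. Fix $\lambda_0$ with $d(\lambda_0)\neq0$ and put $B=\supp d(\lambda_0)$. Choose a measurable $k:S\to\mathbb N$ with $k|d(\lambda_0)|\geq\beta\chi_B$, and then a measurable $q:S\to\mathbb Q+i\mathbb Q$ with $\alpha|k\lambda_0-q|\leq1$. The function $\lambda=k\lambda_0-q$ satisfies $d(\lambda)=k\,d(\lambda_0)$.
\end{proof}

The next construction is the familiar Kodaira--Spencer obstruction to lifting a derivation of the ground field.

\begin{lemma}\label{LKS}
Fix a Hamel basis $\{b_i\}$ of $\A$. For an additive derivation $d:\mathbb C\to\mathbb C$, put $D(\sum\alpha_ib_i)=\sum d(\alpha_i)b_i$. Then
\[
\varphi_d(a,b)=aD(b)-D(ab)+D(a)b
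\]
is a $2$-cocycle with values in $\A$, which depends linearly on $d$.
\end{lemma}

\begin{proof}
We have $D(\alpha a)=\alpha D(a)+d(\alpha)a$ for $\alpha\in\mathbb C$. In $\varphi_d(\alpha a,b)$ and in $\varphi_d(a,\alpha b)$ the two terms $d(\alpha)ab$ cancel, so $\varphi_d$ is bilinear. Finally, $\varphi_d=\partial D$, and the identity $\partial\partial D=0$ holds for additive maps.
\end{proof}

We shall also need an instance of the standard prism homotopy.

\begin{lemma}\label{Lprism}
Let $z$ be a central idempotent in $\A$ and let $\varphi:\A^n\to\A$ be a cocycle, $n\geq1$. Put
\[
h(a_1,\dots,a_{n-1})=z\sum_{j=0}^{n-1}(-1)^j\varphi(za_1,\dots,za_j,z,a_{j+1},\dots,a_{n-1}).
\]
Then $\partial h(a_1,\dots,a_n)=z\varphi(a_1,\dots,a_n)-z\varphi(za_1,\dots,za_n)$.
\end{lemma}

\begin{proof}
Let $\theta_j=z\varphi(za_1,\dots,za_j,a_{j+1},\dots,a_n)$ for $0\leq j\leq n$, and let $\theta_{n+1}=\theta_n$. Expand the identity
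\[
z\sum_{j=0}^n(-1)^j\partial\varphi(za_1,\dots,za_j,z,a_{j+1},\dots,a_n)=0 .
\]
In the $j$-th summand, the two terms in which the inserted $z$ multiplies a neighbouring argument or the value of $\varphi$ contribute $\theta_j-\theta_{j+1}$. These contributions add up to $\theta_0-\theta_n$. The other terms are exactly those of $\partial h(a_1,\dots,a_n)$, each with the opposite sign.
\end{proof}

\section{Locally standard subalgebras of $\B(E)$}\label{Sls}

\begin{definition}\label{Dls}
A subring $\A$ of $\B(E)$ is \emph{locally standard} if there is a set $\Gamma\subseteq E^*$, separating the points of $E$, with the following property: for all $x\in E$ and $f\in\Gamma$ there is a partition $\{A_k\}$ such that $\chi_{A_k}x\otimes f\in\A$ for every $k$.
\end{definition}

\begin{remark}\label{Rex}
Let $E=L_0(\nu;X)$, and let $\Gamma=X^*$ consist of the constant functionals.
\begin{enumerate}
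\item[(a).] Suppose that $X$ is separable and that $\A$ is admissible (\cite{BPS}, Definition 5.1) with respect to a closed algebra $\mathfrak U\subseteq\LL(X)$ containing the finite rank operators. Condition (iii) of that definition requires that for each $a\in L_0^{wo}(\nu;\mathfrak U)$ there be a partition with all $\chi_{A_k}a\in\A$. Taking $a=x\otimes f$ shows that $\A$ is locally standard. The other two conditions of admissibility are not needed.
\item[(b).] For arbitrary $X$, the Bochner algebras $L_0(\nu;\mathfrak U)$ and $L_\infty(\nu;\mathfrak U)$ are locally standard for every such $\mathfrak U$. So is every ring between one of these and $\B(E)$.
\end{enumerate}
\end{remark}

Fix a locally standard subring $\A$ and a set $\Gamma$ as in Definition \ref{Dls}. The mixings of elements of $\A$ form a ring $\mix(\A)\subseteq\B(E)$. Let $\widetilde\Gamma$ be the $L_0$-module of all mixings of elements of the $L_0$-linear span of $\Gamma$. Since $x\otimes\lambda f=\lambda x\otimes f$, we have
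\begin{equation}\label{emix}
x\otimes f\in\mix(\A),\qquad x\in E,\ f\in\widetilde\Gamma .
\end{equation}

\begin{lemma}\label{Lbio}
\begin{enumerate}
\item[(i).] If $y\in E$ and $\supp y=S$, then there is $g\in\widetilde\Gamma$ such that $\langle y,g\rangle=1$ and $\{x\in E:x\otimes g\in\A\}$ is dense in $E$.
\item[(ii).] If $E$ is nowhere finitely generated, then there are $x_n\in E$ and $f_n\in\widetilde\Gamma$, $n\geq1$, with $\langle x_n,f_m\rangle=\delta_{nm}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). Since $\Gamma$ separates points, the supports of the functions $\langle y,f\rangle$, $f\in\Gamma$, have supremum $S$. Choose a partition $\{B_j\}$ and $g_j\in\Gamma$ with $\langle y,g_j\rangle\neq0$ on $B_j$. Put $\lambda_j=\chi_{B_j}/\langle y,g_j\rangle$ and $g=\sum_j\lambda_jg_j$, so that $\langle y,g\rangle=1$. Given $x\in E$, apply Definition \ref{Dls} to each pair $\lambda_jx$, $g_j$. This gives a partition $\{A_k\}$ with $\chi_{A_k}x\otimes g\in\A$ for all $k$. The partial sums of $\sum_k\chi_{A_k}x$ converge to $x$.

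(ii). Suppose that the first $n\geq0$ pairs have been chosen, and consider the idempotent $Q=\mathbf 1-\sum_{i\leq n}x_i\otimes f_i$. If $\chi_AQ=0$, then $\chi_AE$ is finitely generated, so $A$ is null. By mixing, the range of $Q$ therefore contains an element $y$ with support $S$. Take $g$ as in (i), and put $x_{n+1}=y$ and $f_{n+1}=g-\sum_{i\leq n}\langle x_i,g\rangle f_i$.
\end{proof}

\begin{lemma}\label{Lext}
Every additive derivation $\delta:\A\to\B(E)$ extends to an additive derivation $\mix(\A)\to\B(E)$.
\end{lemma}

\begin{proof}
Let $b\in\A$ and $\chi_Ab=0$. We claim that $\chi_A\delta(b)=0$. Given $x\in E$ and $f\in\Gamma$, choose a partition with $c_k=\chi_{A_k}\chi_Ax\otimes f\in\A$. Since $bc_k=0$, we have $\chi_A\delta(b)c_k=-\chi_Ab\,\delta(c_k)=0$. Hence $y=\chi_A\delta(b)x$ satisfies $y\otimes f=0$, and in particular $\langle y,f\rangle=0$. This holds for all $f\in\Gamma$, so $y=0$ and the claim follows.

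By the claim, $\sum_k\chi_{A_k}a_k\mapsto\sum_k\chi_{A_k}\delta(a_k)$ is well defined on $\mix(\A)$. Additivity and the Leibniz rule are checked on common refinements.
\end{proof}

In the next proof the implementing operator is defined by Chernoff's formula (\cite{Ch}). The gliding hump argument follows the pattern of \cite{JS}, \cite{Sem} and \cite{BPS}, Lemma 5.7.

\begin{proposition}\label{Pder}
If $E$ is nowhere finitely generated and $\delta:\A\to\B(E)$ is an additive derivation, then there is $w\in\B(E)$ such that $\delta(a)=wa-aw$ for all $a\in\A$.
\end{proposition}

\begin{proof}
Extend $\delta$ to $\mix(\A)$, and fix $x_0\in E$ and $f_0\in\widetilde\Gamma$ with $\langle x_0,f_0\rangle=1$. In view of (\ref{emix}), additive maps $w:E\to E$ and $d:L_0\to L_0$ are defined by
\[
w(x)=\delta(x\otimes f_0)x_0,\qquad d(\lambda)=\langle w(\lambda x_0),f_0\rangle .
\]
The Leibniz rule for the product $a(x\otimes f_0)=ax\otimes f_0$ gives
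\begin{equation}\label{ew}
w(ax)=\delta(a)x+aw(x),\qquad a\in\mix(\A),\ x\in E .
\end{equation}
It remains to show that $w\in\B(E)$.

Applying (\ref{ew}) to the operator $x\otimes f_0$ and the vector $\lambda x_0$, we find
\begin{equation}\label{econn}
w(\lambda x)=\lambda w(x)+d(\lambda)x,\qquad\lambda\in L_0,\ x\in E .
\end{equation}
Taking $x=\mu x_0$ and pairing with $f_0$ shows that $d$ is an additive derivation. For $f\in\widetilde\Gamma$, put $f'=f_0\circ\delta(x_0\otimes f)\in E^*$. Applying (\ref{ew}) to $a=x_0\otimes f$ and pairing with $f_0$ gives
\begin{equation}\label{eadj}
d(\langle x,f\rangle)=\langle x,f'\rangle+\langle w(x),f\rangle,\qquad x\in E .
\end{equation}

Suppose that $d\neq0$. Let $B$ be as in Lemma \ref{Lwild} and let $x_n,f_n$ be as in Lemma \ref{Lbio} (ii). For $n\geq1$, choose $\lambda_n\in L_0$ with
\[
|\lambda_n|\,\|x_n\|\leq2^{-n},\qquad |d(\lambda_n)|\geq(n\|f_n\|+\|f_n'\|)\chi_B .
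\]
The series $x=\sum_{n\geq1}\lambda_nx_n$ converges, $\|x\|\leq1$ and $\langle x,f_n\rangle=\lambda_n$. By (\ref{eadj}),
\[
|d(\lambda_n)|\leq\|f_n'\|+\|w(x)\|\,\|f_n\| .
\]
Since $\|f_n\|>0$ almost everywhere, $\|w(x)\|\geq n$ on $B$ for every $n$, which is impossible. Thus $d=0$.

By (\ref{econn}), $w$ is $L_0$-linear. If $y_j\to0$ and $wy_j\to y$, then (\ref{eadj}) gives $\langle y,f\rangle=-\lim_j\langle y_j,f'\rangle=0$ for all $f\in\Gamma$, so $y=0$. The closed graph theorem for complete metrizable topological vector spaces now shows that $w\in\B(E)$.
\end{proof}

We turn to higher degrees, where the hypothesis on $\A$ can be weakened further and no assumption on dimension is required. The first step of the proof is the homotopy of Kaliman and Selivanov (\cite{KS}). It produces a primitive with values in $\mathcal C(E)$, which is then moved into $\B(E)$ by the results of Section \ref{Sop}.

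\begin{proposition}\label{Phigh}
Let $\A$ be any subalgebra of $\B(E)$. Suppose that $x_0\in E$ and $f_0\in E^*$ satisfy $\langle x_0,f_0\rangle=1$, and that $E_0=\{x\in E:x\otimes f_0\in\A\}$ is dense in $E$. If $n\geq1$ and $\varphi:\A^n\to\B(E)$ is a cocycle which is continuous in its last variable, then $\varphi$ has a primitive $\psi$ with values in $\B(E)$. If $\varphi$ is jointly continuous, then so is $\psi$.
\end{proposition}

\begin{proof}
The linear subspace $E_0$ is invariant under $\A$. For $\ba=(a_1,\dots,a_{n-1})\in\A^{n-1}$, the linear map
\[
T(\ba)x=\varphi(a_1,\dots,a_{n-1},x\otimes f_0)x_0,\qquad x\in E_0,
\]
is continuous, so it extends uniquely to an element of $\mathcal C(E)$. Thus $T$ is an $(n-1)$-cochain with values in the bimodule $\mathcal C(E)$. For $x\in E_0$, the equation $\partial\varphi(a_1,\dots,a_n,x\otimes f_0)x_0=0$ reads
\[
\partial T(a_1,\dots,a_n)x+(-1)^{n+1}\varphi(a_1,\dots,a_n)x=0 .
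\]
By continuity, $\partial T=(-1)^n\varphi$. Put $\psi(\ba)=(-1)^nP(T(\ba))$. The map $P$ of Corollary \ref{Cproj} is a bimodule map which fixes $\B(E)$, and therefore $\partial\psi=P\circ\varphi=\varphi$.

Now let $\varphi$ be jointly continuous and let $n\geq2$. The map $\Theta(\ba,x)=T(\ba)x$ is continuous on $\A^{n-1}\times E_0$. It is continuous on $\A^{n-1}\times E$ as well, because a bound $|T(\ba)x|_0\leq\varepsilon$ for the elements of $E_0$ in an open ball persists on the whole ball. By Proposition \ref{Ppave}, a single partition $\{C_k\}$ serves for all $\ba$:
\[
\psi(\ba)x=(-1)^n\sum_k\chi_{C_k}\Theta(\ba,\chi_{C_k}x).
\]
Hence $(\ba,x)\mapsto\psi(\ba)x$ is continuous. Given $\varepsilon>0$, choose $\eta>0$ and a neighbourhood $W$ of $0$ in $\A$ such that $|\psi(\ba)x|_0<\varepsilon$ for $\ba\in W^{n-1}$ and $|x|_0\leq\eta$. For each $\ba\in W^{n-1}$, Lemma \ref{Lbdd} provides $x$ with $\|x\|\leq1$ and $\|\psi(\ba)\|\leq2\|\psi(\ba)x\|$. Since $|\eta x|_0\leq\eta$, it follows that $|\frac\eta2\psi(\ba)|_0<\varepsilon$. Rescaling one argument shows that $\psi$ is continuous at the origin, and hence everywhere.
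\end{proof}

\begin{theorem}\label{Tmain}
Let $E$ be a Banach $L_0$-module and let $\A$ be a locally standard subalgebra of $\B(E)$.
\begin{enumerate}
\item[(i).] For every $n\geq1$, each cocycle $\A^n\to\B(E)$ which is continuous in its last variable is a coboundary. Moreover, $H^n_c(\A,\B(E))=0$.
\item[(ii).] If $E$ is nowhere finitely generated, then every additive derivation $\A\to\B(E)$ has the form $a\mapsto wa-aw$ with $w\in\B(E)$. In particular, $H^1(\A,\B(E))=0$.
\item[(iii).] If $E$ is nowhere finitely generated, then $H^2(\A,\B(E))$ is infinite dimensional.
\end{enumerate}
\end{theorem}

\begin{proof}
Statement (i) follows from Lemma \ref{Lbio} (i) and Proposition \ref{Phigh}, and (ii) is Proposition \ref{Pder}.

For (iii), let $d$, $D$ and $\varphi_d$ be as in Lemma \ref{LKS}. Suppose that $\varphi_d=\partial\psi$ with $\psi:\A\to\B(E)$ linear. Then $D-\psi$ is an additive derivation, which is complex linear by (ii). Hence $D$ is linear, and $d=0$. So $d\mapsto[\varphi_d]$ is injective. The additive derivations of $\mathbb C$ form an infinite dimensional space, since they may be prescribed freely on a transcendence basis over $\mathbb Q$.
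\end{proof}

\begin{corollary}\label{Cwo}
Let $X\neq\{0\}$ be a separable Banach space and let $\A$ be an admissible subalgebra of $L_0^{wo}(\nu;\LL(X))$, for instance the whole algebra. Then
\[
H^n_c\bigl(\A,L_0^{wo}(\nu;\LL(X))\bigr)=0,\qquad n\geq1 .
\]
If $\dim X=\infty$, then every additive derivation from $\A$ into $L_0^{wo}(\nu;\LL(X))$ is spatial, and $H^2(\A,L_0^{wo}(\nu;\LL(X)))\neq0$.
\end{corollary}

\begin{remark}
\begin{enumerate}
\item[(a).] Corollary \ref{Cwo} contains \cite{BPS}, Corollary 5.18. Theorem 5.17 of \cite{BPS}, on $L_\infty$-linear derivations in any dimension, is recovered as well. For such a derivation the extension to $\mix(\A)$ is $L_0$-linear, so $d=0$ in the proof of Proposition \ref{Pder} without the gliding hump.
\item[(b).] Proposition \ref{Phigh} also applies to $C([0,1];\LL(X))$, with Lebesgue measure, and to the algebraic tensor product $L_\infty(\nu)\otimes\mathcal F(X)$, where $\mathcal F(X)$ denotes the finite rank operators. Its density hypothesis does not suffice for Theorem \ref{Tmain} (ii). Indeed, if $d$ is a non-zero derivation of $L_0$, then $d\otimes\mathrm{id}$ is a derivation from the latter algebra into $\B(E)$ which is not $L_\infty$-linear, and so is not spatial.
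\end{enumerate}
\end{remark}

\section{Applications to algebras of measurable operators}\label{Sapp}

Let $\M$ be a von Neumann algebra on a Hilbert space $H$, with $\sigma$-finite centre $Z\cong L_\infty(\nu)$. Its \emph{central extension} $\mix(\M)$ consists of the $x\in LS(\M)$ for which there is a partition with all $\chi_{A_k}x\in\M$. We use the following facts from \cite{AK}, Section 1, and \cite{AKD}, Section 3.

With the norm $\|x\|=\inf\{\lambda\in L_0^+:|x|\leq\lambda\}$, the algebra $\mix(\M)$ is a Banach $L_0$-module, and $\|xy\|\leq\|x\|\,\|y\|$. The elements with $\|x\|\in L_\infty$ are those of $\M$, and the operator norm $\|x\|_\M$ is the essential supremum of $\|x\|$. If $\M$ has no type II summand, then $\mix(\M)=LS(\M)$ and $\mathcal T_0$ is the topology of convergence locally in measure.

\begin{proposition}\label{Pmix}
Let $n\geq1$. If every bounded cocycle $\M^n\to\M$ has a bounded primitive, then $H^n_c(\mix(\M),\mix(\M))=0$.
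\end{proposition}

\begin{proof}
Let $\varphi$ be a continuous $n$-cocycle on $\mix(\M)$. Apply Proposition \ref{Ppave} to each variable in turn and take a common refinement. This gives central projections $z_k=\chi_{A_k}$, with sum $\mathbf 1$, such that the cocycles
\[
\varphi_k(a_1,\dots,a_n)=z_k\varphi(z_ka_1,\dots,z_ka_n)
\]
are $L_0$-multilinear. By Lemma \ref{Lbdd} and a further refinement, we may assume that $\|\varphi_k\|\in L_\infty$. By Lemma \ref{Lprism}, $z_k\varphi=\varphi_k+\partial h_k$ with $h_k$ continuous.

Fix $k$. The restriction of $\varphi_k$ to $\M^n$ is a bounded cocycle with values in $\M$, so it has a bounded primitive $\psi$. For a finite partition $\pi$, put
\[
\psi_\pi(a_1,\dots,a_{n-1})=\sum_{A\in\pi}\chi_A\psi(\chi_Aa_1,\dots,\chi_Aa_{n-1}).
\]
Then $\psi_\pi$ is a primitive of the same cocycle, and its norm is at most that of $\psi$. Let $\psi_k$ be a cluster point of the net $(\psi_\pi)$ for pointwise weak$^*$ convergence. It is again a bounded primitive. In each variable it commutes with all central projections, so it is $Z$-multilinear. Extend it to $\mix(\M)$ by
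\[
\psi_k(a_1,\dots,a_{n-1})=\lambda_1\cdots\lambda_{n-1}\,\psi_k(a_1/\lambda_1,\dots,a_{n-1}/\lambda_{n-1}),
\]
where the $\lambda_i\in L_0$ are strictly positive and $\lambda_i\geq\|a_i\|$. By $Z$-multilinearity, the choice of the $\lambda_i$ is immaterial. The extension is $L_0$-multilinear and satisfies $\|\psi_k(\ba)\|\leq c\prod_i\|a_i\|$ for a constant $c$. Hence it is continuous, and $\partial\psi_k=\varphi_k$ on $\mix(\M)$.

The cochain $\sum_kz_k(\psi_k+h_k)$ is a continuous primitive of $\varphi$.
\end{proof}

The hypothesis of Proposition \ref{Pmix} holds for all $n\geq1$ if $\M$ has no summand of type II$_1$. This is a classical result, completed by Christensen, Effros and Sinclair (see \cite{SS}). By the recent solution \cite{O1} of the Kadison--Ringrose conjecture, it holds for every $\M$. We obtain the following.

\begin{corollary}\label{CLS}
Let $\M$ have $\sigma$-finite centre and let $n\geq1$.
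\begin{enumerate}
\item[(i).] If $\M$ has no type II summand, then $H^n_c(LS(\M),LS(\M))=0$ for the topology of convergence locally in measure.
\item[(ii).] For arbitrary $\M$, we have $H^n_c(\mix(\M),\mix(\M))=0$ for $\mathcal T_0$.
\end{enumerate}
\end{corollary}

If $\M=L_\infty(\nu)\overline\otimes B(K)$ with $K$ a separable Hilbert space, then Theorem \ref{Tmain} applies in addition to cocycles on $S(\M)$, $S(\tau)$ and $S_0(\tau)$ with values in $LS(\M)$, since these algebras are admissible (\cite{BPS}, Proposition 6.7).

Finally, we show that in type I one can dispense with rank one operators in the domain of a derivation. This rests on a uniform boundedness principle, reminiscent of the theorem of Moore and Schmidt on tight cocycles (\cite{MS}). Its proof adapts the standard maximum principle for stationary measures of random walks.

\begin{lemma}\label{Lwalk}
Let $G$ be a group and let $\ell:G\to L_0^+$ satisfy $\ell(g^{-1})=\ell(g)$ and $\ell(gh)\leq\ell(g)+\ell(h)$. If $\ell(G)$ is bounded in measure, then $\sup_g\ell(g)$ is finite almost everywhere.
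\end{lemma}

\begin{proof}
The supremum is attained on a countable subgroup, so we may assume that $G$ is countable. Choose representatives such that $\ell_s(g)=\ell(g)(s)$ is finite, symmetric and subadditive for every $s\in S$. Let $\mu$ be a probability measure on $G$ charging every point, and put $\mu_n=\frac1n\sum_{k=1}^n\mu^{*k}$.

Fix $s$ such that $\ell_s$ is unbounded, and let $W_r=\{g:\ell_s(g)\leq r\}$. We claim that $\mu_n(W_r)\to0$ for every $r>0$. Otherwise, the limit of $\mu_n$ along a suitable free ultrafilter is a finitely additive probability $m$ with $m(W_r)>0$. Put $u(g)=m(gW_r)$ and $c=\sup u>0$. Since $\|\mu*\mu_n-\mu_n\|_1\leq2/n$,
\begin{equation}\label{eharm}
u(g)=\sum_{h\in G}\mu(h)u(h^{-1}g),\qquad g\in G .
\end{equation}
The function $t\mapsto m(W_t)$ is increasing and bounded, so there is $t>0$ with $m(W_{t'}\setminus W_t)\leq c/2$ for all $t'\geq t$. If $\ell_s(g)>t+r$, then $gW_r\subseteq W_{\ell_s(g)+r}\setminus W_t$, and so $u(g)\leq c/2$. Fix $h$ with $\ell_s(h)>2(t+r)$. If $\ell_s(g)\leq t+r$, then $\ell_s(h^{-1}g)>t+r$, and (\ref{eharm}) gives $u(g)\leq c-\mu(h)c/2$. Thus $\sup u<c$. This contradiction proves the claim.

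Let $B$ be the set of $s$ for which $\ell_s$ is unbounded, and suppose that $\nu(B)>0$. Choose $r$ such that $\nu\{\ell(g)>r\}\leq\nu(B)/2$ for all $g$. By Fubini's theorem,
\[
\frac{\nu(B)}2\leq\sum_g\mu_n(g)\,\nu\bigl(B\cap\{\ell(g)\leq r\}\bigr)=\int_B\mu_n\{g:\ell_s(g)\leq r\}\,d\nu(s).
\]
The right-hand side tends to $0$ by the claim and dominated convergence. Hence $\nu(B)=0$.
\end{proof}

A unital $C^*$-algebra has the \emph{similarity property} if each of its bounded unital homomorphisms into the operators on a Hilbert space is similar to a $*$-homomorphism. Algebras without tracial states have this property by Haagerup's work (\cite{Ha}). By \cite{O2}, all unital $C^*$-algebras have it.

\begin{theorem}\label{Tcstar}
Let $\M$ be of type I with $\sigma$-finite centre, let $\mathcal A\subseteq\M$ be a $C^*$-subalgebra and let $\delta:\mathcal A\to LS(\M)$ be a derivation. There is $w\in LS(\M)$ with $\delta(a)=wa-aw$ for all $a\in\mathcal A$ in each of the following cases:
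\begin{enumerate}
\item[(i).] $\mathcal A$ contains a sequence of isometries with mutually orthogonal ranges;
\item[(ii).] $\delta$ is continuous from the operator norm to $\mathcal T_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with (ii). Adjoining $\mathbf 1$ if necessary, with $\delta(\mathbf 1)=0$, we may assume that $\mathbf 1\in\mathcal A$. On the unitary group of $\mathcal A$, the function $\ell(u)=\|\delta(u)\|$ is subadditive. It is symmetric because $\delta(u^*)=-u^*\delta(u)u^*$, and it is bounded in measure by continuity. By Lemma \ref{Lwalk}, $\ell\leq c$ for some $c\in L_0^+$. Every contraction in $\mathcal A$ is half the sum of four unitaries, so
\[
\|\delta(a)\|\leq2c\|a\|_\M,\qquad a\in\mathcal A .
\]
Choose a partition $\{A_k\}$ with $c$ bounded on each $A_k$. Then $\delta_k=\chi_{A_k}\delta$ is a bounded derivation of $\mathcal A$ into $\M$, and
\[
a\mapsto\begin{pmatrix}a&\delta_k(a)\\0&a\end{pmatrix}
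\]
is a bounded unital homomorphism into $B(H\oplus H)$. By the similarity property, its invariant subspace $H\oplus0$ has a closed invariant complement. This complement has the form $\{(w_k\xi,\xi):\xi\in H\}$ with $w_k\in B(H)$, and its invariance means that $\delta_k(a)=w_ka-aw_k$. Being of type I, $\M$ is the range of a conditional expectation on $B(H)$. Applying this expectation, we may assume that $w_k\in\M$. Then $w=\sum_k\chi_{A_k}w_k$ implements $\delta$.

In case (i), $\mathcal A$ is unital and has no tracial state, so the preceding argument applies with \cite{Ha} in place of \cite{O2}, once $\delta$ is known to be continuous. Let $v_k$ be the given isometries and suppose that $\delta$ is discontinuous. Then there is $\varepsilon>0$ such that, for every $r$, some contraction $a\in\mathcal A$ satisfies $\nu\{\|\delta(a)\|>r\}>2\varepsilon$. Choose numbers $r_k$, and then elements $a_k\in\mathcal A$ with $\|a_k\|_\M\leq2^{-k}$, such that
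\[
\nu\{\|\delta(v_k)\|+\|\delta(v_k^*)\|>r_k\}<\varepsilon,\qquad\nu\{\|\delta(a_k)\|>k+r_k\}>2\varepsilon .
\]
The contraction $a=\sum_kv_ka_kv_k^*\in\mathcal A$ satisfies $a_k=v_k^*av_k$. Therefore
\[
\|\delta(a_k)\|\leq\|\delta(v_k^*)\|+\|\delta(a)\|+\|\delta(v_k)\| .
\]
This gives $\nu\{\|\delta(a)\|>k\}>\varepsilon$ for all $k$, which is impossible.
\end{proof}

\begin{remark}
Case (i) covers every properly infinite von Neumann subalgebra containing $\mathbf 1$, for instance the constant functions in $L_\infty(\nu)\overline\otimes B(\ell_2)$. Continuity cannot be omitted in case (ii), as the example $\mathcal A=\M=L_\infty[0,1]$ shows (\cite{BCS1}).
\end{remark}

\end{document}
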